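# Smooth equivalence of Nash maps: analyticity is needed only on the discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiota proved that analytically right-left equivalent Nash maps between compact Nash manifolds are Nash equivalent. We show that a $C^\infty$ equivalence suffices, provided the target diffeomorphism is analytic on a nowhere dense discriminant. No analyticity is required in the source, and none at all when the target is a curve. For right equivalence, finitely many derivatives suffice. The main step is that $C^\infty$ right equivalent analytic maps, with arbitrary singularities and on arbitrary analytic manifolds, are analytically right equivalent.

## 1. Introduction

Manifolds are second countable and without boundary, and "analytic" means real analytic. An *equivalence* from $f:M\to N$ to $g:M'\to N'$ is a pair of diffeomorphisms $(\varphi,\tau)$ with $g\varphi=\tau f$. It is a *right equivalence* if $N=N'$ and $\tau=\mathrm{id}$.

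### Known results

- If $M,M'$ are compact, analytic right equivalences between Nash maps are $C^\infty$-limits of Nash ones (Coste–Ruiz–Shiota [CRS]).
- If all four manifolds are compact, analytically equivalent Nash maps are Nash equivalent (Shiota [S]). Fichou–Quarez–Shiota [FQS, Theorem 2.2] extended this to a general approximation theorem. It shows that every analytic equivalence is a $C^\infty$-limit of Nash equivalences.
- For Nash germs at a point, formal equivalence implies Nash equivalence [S, Theorem 4]. Kerner [K1, K2] extended this local theory to singular spaces and quivers of maps.
- Globally, $C^\infty$ right equivalence implies analytic right equivalence for analytic *functions with only normal crossing singularities* (Fichou–Shiota [FS, Theorem 3.1(1)]).

To my knowledge, all previous global results either assume an analytic equivalence or restrict the singularities.

### New results

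Let $f:M\to N$ be a Nash map of compact Nash manifolds. Let $\mathfrak d_f$ be the ideal of analytic functions $\delta$ on $N$ such that, for every analytic vector field $\zeta$ on $N$, some analytic vector field $v$ on $M$ satisfies $df(v)=(\delta\zeta)\circ f$. Its zero set $D_f$ is nowhere dense (Lemma 10).

A smooth map $\tau:N\to N'\subset\mathbb R^q$ is *analytic on the discriminant of $f$* if it is a finite sum
$$\tau=\tau^0+\sum_i\delta_iw_i,\qquad \tau^0\in C^\omega(N,\mathbb R^q),\quad \delta_i\in\mathfrak d_f,\quad w_i\in C^\infty(N,\mathbb R^q).\tag{1}$$
This holds, for example, if $\tau$ is analytic on some neighbourhood of $D_f$.

**Theorem A.** *Let $f,g$ be Nash maps between compact Nash manifolds. Let $(\varphi,\tau)$ be a $C^\infty$ equivalence from $f$ to $g$, with $\tau$ analytic on the discriminant of $f$. Then $(\varphi,\tau)$ is a $C^\infty$-limit of Nash equivalences from $f$ to $g$.*

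**Corollary B.** *Nash maps from compact Nash manifolds to compact Nash curves, or to $\mathbb R$, are Nash equivalent if they are $C^\infty$ equivalent.*

**Theorem C.** *Let $f:M\to N$ and $g:M'\to N$ be analytic maps of arbitrary analytic manifolds. If they are $C^\infty$ right equivalent, they are analytically right equivalent. If $M$ is compact, every $C^\infty$ right equivalence is a $C^\infty$-limit of analytic ones.*

**Theorem D.** *Let $f:M\to N$ and $g:M'\to N$ be Nash maps, with $M,M'$ compact. For each $m\ge1$ there is a finite $r=r(f,g,m)$ such that every $C^r$ right equivalence from $f$ to $g$ is a $C^m$-limit of Nash right equivalences.*

### Sharpness

The condition on $\tau$ cannot be dropped for two-dimensional targets: [S, §1] gives Nash maps $S^1\to S^2$ that are $C^\infty$ equivalent but not Nash equivalent. Compactness of the source cannot be dropped from A, B or D, because there are polynomials on $\mathbb R^8$ that are analytically right equivalent but not Nash equivalent [S, §1].

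### Method

We first show that a sufficiently differentiable right equivalence is locally an analytic one followed by a flow with differentiable coefficients (§§3–4). We then glue analytic *structures* on the space of coefficients and apply Grauert's embedding theorem (§5). The gluing is itself a right equivalence problem along a set of smaller dimension, which allows an induction.

The flows are the bisubmersions of Androulidakis–Skandalis [AS], used in the manner of Gromov's sprays in Oka theory. The stratum-by-stratum argument follows the tradition of Malgrange and Tougeron. The final passage from analytic to Nash uses [CRS] and [FQS] as quoted above.

## 2. Tools

A map is *$m$-flat* at a point if its derivatives of order $\le m$ vanish there. We write $\mathfrak m$ for the maximal ideal at a point. Congruences modulo $\mathfrak m^j$ refer to Taylor expansions, componentwise. Convergence in $C^m$ is uniform on compact sets.

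**(T1)** [C, G] An analytic manifold embeds as a closed analytic submanifold of a Euclidean space, and has arbitrarily small Stein complexifications. Cartan's Theorems A and B hold on it. Every $C^m$ map of analytic manifolds is a $C^m$-limit of analytic maps.

**(T2)** [A1] A formal solution of a local system of analytic equations agrees, to any given order, with a convergent solution.

**(T3)** [A2, Theorem 6.1] For every real polynomial system $P(x,y)=0$ there is $\beta$ with the following property. If $\bar y(x)$ is polynomial and $P(x,\bar y(x))\in\mathfrak m^\beta$, there is a convergent solution $y(x)\equiv\bar y(x)\bmod\mathfrak m^2$.

**(T4)** [DO] If $E'\subset E$ are finite modules over an excellent ring, there is $c$ such that $\mathfrak m^{j+c}E\cap E'\subset\mathfrak m^jE'$ for all $j$ and all maximal ideals $\mathfrak m$. The ring of analytic germs along a closed cube is Noetherian [F] and excellent [M, Theorem 102].

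**(T5)** [DM] "Definable" means globally subanalytic. Definable sets have finite analytic stratifications, and definable functions are piecewise analytic. Definable $C^m$ cut-off functions exist for finite $m$. If $K'\subset K$ are compact and definable, a continuous definable function on $K\setminus K'$ is bounded by a constant times a negative power of $\min(1,\operatorname{dist}(\cdot,K'))$ (Łojasiewicz's inequality).

**(T6)** [HW] A compact metric space of dimension $\le d$ has a basis of open sets whose boundaries have dimension $\le d-1$. A finite union of closed sets of dimension $\le d$ has dimension $\le d$.

## 3. Flows preserving a map

For an analytic map $F:X\to\mathbb R^q$, let $\Theta$ be the coherent sheaf of analytic vector fields annihilating $F$. A *model* consists of $X$, $F$ and global sections $\xi_1,\dots,\xi_k$ generating $\Theta$. By Cartan's Theorem A, such sections exist over every relatively compact open subset.

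Put $\xi_a=\sum a_i\xi_i$ and $s(y,a)=\exp(\xi_a)(y)$. The map $s$ is analytic on an open neighbourhood $\Omega$ of $X\times\{0\}$ in $X\times\mathbb R^k$. For maps $\varphi:U\to X$ and $a:U\to\mathbb R^k$, write
$$(\varphi\cdot a)(x)=s(\varphi(x),a(x)).$$
Then $F\circ(\varphi\cdot a)=F\varphi$ and $(\varphi\cdot a)\cdot(-a)=\varphi$.

**Lemma 1.** *For $a,b$ near $0$ there are an invertible analytic matrix $\Lambda(y,a)$ and an analytic map $\mu(y,a,b)\in\mathbb R^k$ such that*
$$\partial_as(y,a)v=\xi_{\Lambda(y,a)v}(s(y,a)),\qquad s(s(y,a),b)=s(y,\mu(y,a,b)),$$
*with $\mu(y,a,0)=a$ and $\partial_b\mu(y,0,0)=I$.*

*Proof.* The sheaf $\Theta$ is closed under brackets. By Cartan's Theorem B, $[\xi_i,\xi_j]=\sum_l c_{ij}^l\xi_l$ with analytic coefficients.

Put $y_t=s(y,ta)$. Its variation $w$ with respect to $a$, in the direction $v$, solves $\dot w=D\xi_a(y_t)w+\xi_v(y_t)$ with $w(0)=0$. Substitution shows that $w=\xi_{\beta(t)}(y_t)$, where
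$$\dot\beta_l+\sum_{i,j}a_ic_{ij}^l(y_t)\beta_j=v_l,\qquad\beta(0)=0.$$
Set $\Lambda(y,a)v=\beta(1)$. Then $\Lambda(y,0)=I$.

If $\dot z=\Lambda(y,z)^{-1}b$ and $z(0)=a$, then $s(y,z(t))$ is a trajectory of $\xi_b$. Set $\mu(y,a,b)=z(1)$. ∎

Inverting $b\mapsto\mu(y,a,b)$ gives an analytic map $\lambda(y,a,a')$ with $\lambda(y,a,a)=0$. For small coefficients,
$$(\varphi\cdot a)\cdot b=\varphi\cdot\mu(\varphi,a,b),\qquad \varphi\cdot a'=(\varphi\cdot a)\cdot\lambda(\varphi,a,a').\tag{2}$$

**Definition.** Let $U$ be an analytic manifold. A $C^1$ local diffeomorphism $\varphi:U\to X$ is *admissible* if, at every $x\in U$, there is an analytic germ $\psi$ with $F\psi=F\varphi$ and $j^1\psi(x)=j^1\varphi(x)$.

By (T2), a $C^\infty$ local diffeomorphism $\varphi$ is admissible whenever $F\varphi$ is analytic.

## 4. Local theory

Fix a model and a compact set $C\subset X$. Cover $C$ by finitely many coordinate cubes. Apply (T4) to the images of the matrices $dF$ and $(\xi_1,\dots,\xi_k)$, and pass to the analytic local rings by flatness. This gives a constant $c$ such that, at every $y\in C$ and for every $j$:

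- **(AR1)** a formal vector field $\eta$ with $\eta F\in\mathfrak m^{j+c}$ is congruent modulo $\mathfrak m^j$ to an element of $\Theta_y$;
- **(AR2)** an element of $\Theta_y$ with coefficients in $\mathfrak m^{j+c}$ equals $\xi_b$ for an analytic germ $b\in\mathfrak m^j$.

For (AR1), truncate $\eta$ at high order, write $\eta F=\eta'F$ with $\eta'\in\mathfrak m^j$, and take $\eta-\eta'$.

### 4.1. Improving jets

**Lemma 2.** *Let $j\ge2$, and let $\gamma$ be a $C^{j+c}$ germ at $y\in C$ with $F\gamma=F$ and $\gamma\equiv\mathrm{id}\bmod\mathfrak m^j$. Then $\gamma-\mathrm{id}\equiv\theta\bmod\mathfrak m^{j+1}$ for some $\theta\in\Theta_y$.*

*Proof.* Let $\hat\gamma$ be the Taylor polynomial of $\gamma$ of degree $j+c$. The operator $\Delta h=h\circ\hat\gamma-h$ on formal series raises orders by at least $j-1$. So $\eta=\log(1+\Delta)$ is defined. It is a derivation, being the logarithm of a pro-unipotent algebra automorphism.

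Since $\Delta F\in\mathfrak m^{j+c+1}$, also $\eta F\in\mathfrak m^{j+c+1}$. On the coordinate functions, $\eta$ and $\Delta$ agree modulo $\mathfrak m^{2j-1}\subset\mathfrak m^{j+1}$. Apply (AR1). ∎

**Lemma 3.**

(a) *Let $\varphi$ be admissible and $C^r$, with $r>c$ and $\varphi(x)\in C$. There is an analytic germ $\psi$ at $x$ with $F\psi=F\varphi$ and the same $(r-c)$-jet as $\varphi$.*

(b) *Let $\psi_0,\psi_1$ be analytic diffeomorphism germs at $x$ with the same $(2c+1)$-jet, with $F\psi_0=F\psi_1$ and $\psi_0(x)\in C$. Then $\psi_1=\psi_0\cdot e$ for an analytic germ $e\in\mathfrak m^2$.*

*Proof.* (a) Admissibility gives agreement of $1$-jets. Suppose the $(j-1)$-jets agree, where $2\le j\le r-c$. Apply Lemma 2 to $\varphi\psi^{-1}$ and replace $\psi$ by $\exp(\theta)\circ\psi$. The $j$-jets now agree.

(b) Put $\gamma=\psi_0\psi_1^{-1}$. It suffices to solve $\gamma\cdot e=\mathrm{id}$ with $e\in\mathfrak m^2$. Start with $e_{2c+2}=0$, and suppose $\gamma_j=\gamma\cdot e_j\equiv\mathrm{id}\bmod\mathfrak m^j$.

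By Lemma 2 and (AR2), $\gamma_j-\mathrm{id}\equiv\xi_b\bmod\mathfrak m^{j+1}$ with $b\in\mathfrak m^{j-c}$. Since $2(j-c)\ge j+1$,
$$\gamma_j\cdot(-b)=\gamma_j-\sum b_i\,(\xi_i\circ\gamma_j)+O(|b|^2)\equiv\mathrm{id}\mod\mathfrak m^{j+1}.$$
Put $e_{j+1}=\mu(\gamma,e_j,-b)$, which is congruent to $e_j$ modulo $\mathfrak m^{j-c}$. The $e_j$ converge to a formal solution in $\mathfrak m^2$. Apply (T2). ∎

### 4.2. Jets near the identity

We now work in a chart, so that $X\subset\mathbb R^n$. Fix a nonempty compact definable set $K\subset X$ and $m\ge1$. Put $\ell=m+c$, where $c$ is the constant for $K$.

Let $J^i$ be the space of polynomial maps $\mathbb R^n\to\mathbb R^n$ of degree $\le i$. We identify the $i$-jet at $y$ of a map $\gamma$ with the Taylor polynomial of $\gamma-\mathrm{id}$ in the variable $z-y$. Write $\bar u\in J^m$ for the truncation of $u\in J^\ell$. Let
$$Z_y=\{u\in J^\ell \text{ near } 0:\ F(z+u(z-y))-F(z)\text{ is $\ell$-flat at }z=y\}.$$

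Let $P$ be the space of polynomial maps $\mathbb R^n\to\mathbb R^k$ of degree $\le m$. For small $p\in P$, let $E_y(p)\in J^m$ be the $m$-jet at $y$ of
$$\gamma_p(z)=s(z,p(z-y)).$$
Put $H_y=dE_y(0)$, and fix Euclidean inner products on these spaces.

**Lemma 4.** *Let $y\in K$, and let $W$ be a neighbourhood of $0$ in $(\ker H_y)^\perp$. Then $\bar u\in E_y(W)$ for all sufficiently small $u\in Z_y$.*

*Proof.* For small $p$, the germ $\gamma_p$ is an analytic diffeomorphism preserving $F$. By Lemma 1,
$$\operatorname{im}dE_y(p)=\{j^m_y(\theta\circ\gamma_p):\theta\in\Theta_{\gamma_p(y)}\}.$$
Since $\gamma_p$ carries $\Theta_y$ onto $\Theta_{\gamma_p(y)}$, the dimension of this space is independent of $p$. By the constant rank theorem, the image of the germ $E_y$ is a submanifold germ $\mathcal M$, parametrized by $(\ker H_y)^\perp$.

For $\theta\in\Theta_y$, the vector field $\alpha\mapsto j_y^m(\theta\circ\alpha)$ on the space of $m$-jets is tangent to $\mathcal M$. So its flow $\alpha\mapsto\exp(t\theta)\circ\alpha$ preserves $\mathcal M$ near the origin.

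The linearized equations of $Z_y$ at $0$ have solution space
$$T=\{\eta\in J^\ell:\eta F\in\mathfrak m^{\ell+1}\}.$$
By (AR1), there is a linear map $T\to\Theta_y$, $\eta\mapsto\eta'$, preserving $m$-jets. Let $T^0\subset T$ consist of the fields vanishing at $y$. Choose a subspace $S\subset\Theta_y$ that evaluation at $y$ maps isomorphically onto $\{\eta(y):\eta\in T\}$. Then $T=j^\ell_yS\oplus T^0$. For small $(\theta,\eta)\in S\times T^0$, put
$$\Gamma(\theta,\eta)=j^\ell_y(\exp\theta\circ\exp\eta).$$
The flow of $\eta$ fixes $y$ and preserves $F$ modulo $\mathfrak m^{\ell+1}$, so $\Gamma$ takes values in $Z_y$. Its differential at $0$ is an isomorphism onto $T$. By the implicit function theorem, $Z_y$ lies in a submanifold of dimension $\dim T$ near $0$. Hence $\Gamma$ parametrizes a neighbourhood of $0$ in $Z_y$.

Finally, $\eta$ and $\eta'$ vanish at $y$ and have the same $m$-jet. So the truncation of $\Gamma(\theta,\eta)$ is $j_y^m(\exp\theta\circ\exp\eta')$, which lies in $\mathcal M$. ∎

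**Lemma 5.** *There is a compact definable $K'\subset K$ with $\dim K'<\dim K$ such that $\Sigma=K\setminus K'$ is an analytic submanifold and the following holds. Put $\delta=\min(1,\operatorname{dist}(\cdot,K'))$. There are constants $\varepsilon,L>0$ and definable $C^{m+1}$ maps*
$$\rho:\mathbb R^n\setminus K'\to\mathbb R^n\setminus K',\qquad Q:(\mathbb R^n\setminus K')\times J^m\to P$$
*such that:*

1. *$|\rho(z)-z|\le\delta(z)/2$, and near $\Sigma$ the map $\rho$ is the nearest-point retraction onto $\Sigma$;*
2. *$Q(y,0)=0$ for all $y$;*
3. *$E_y(Q(y,\bar u))=\bar u$ whenever $y\in\Sigma$, $u\in Z_y$ and $|u|\le\varepsilon\delta(y)^L$.*

*Proof.* Restricted to $y\in K$ and to small closed balls, $E$ and $Z$ are definable. Choose $K'$ so that $\Sigma$ is an analytic submanifold on which $H_y$ has locally constant rank. The Moore–Penrose inverse $H_y^+$ is then definable and analytic on $\Sigma$. The map
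$$\Phi_y(p)=H_y^+E_y(p)+(I-H_y^+H_y)p$$
has derivative $I$ at $0$. Its local inverse gives a definable analytic map $Q_0(y,w)=\Phi_y^{-1}(H_y^+w)$ near $\Sigma\times\{0\}$ in $\Sigma\times J^m$.

For small $p\in(\ker H_y)^\perp$ we have $Q_0(y,E_y(p))=p$. By Lemma 4, $E_y(Q_0(y,\bar u))=\bar u$ for all $u\in Z_y$ in some ball about $0$. The supremum of the radii $\le1$ of such balls is a positive definable function of $y$. Enlarge $K'$ to make it continuous.

Let $\rho_0$ be the nearest-point retraction on a definable tubular neighbourhood of $\Sigma$. Multiply $\rho_0(z)-z$ by a definable cut-off equal to $1$ near $\Sigma$, with sufficiently small support, to obtain $\rho(z)-z$. Multiply $Q_0(\rho_0(y),w)$ by a definable cut-off equal to $1$ near $\Sigma\times\{0\}$ to obtain $Q$.

Properties 1 and 2 hold. The identity in 3 holds for $u\in Z_y$ whenever $(y,u)$ lies in a certain definable neighbourhood of $\Sigma\times\{0\}$ in $\Sigma\times J^\ell$. By Łojasiewicz's inequality, this neighbourhood contains a set $\{|u|\le\varepsilon\delta(y)^L\}$. ∎

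### 4.3. Differentiable automorphisms

**Proposition 6.** *Given a model, a compact $C\subset X$ and $m\ge1$, there is $r$ with the following property. Let $\gamma$ be a $C^r$ germ at $y_0\in C$ with $F\gamma=F$, such that $\gamma-\mathrm{id}$ is $r$-flat at $y_0$. Then $\gamma=\mathrm{id}\cdot a$ for a $C^m$ germ $a$ that is $m$-flat at $y_0$.*

*Proof.* We may work in a chart. We prove the following for compact definable $K\subset X$, by induction on $\dim K$.

> **S(K).** For every $m\ge1$ there is $r\ge m$ such that, for every $y_0\in X$ and every germ $\gamma$ at $y_0$ as above, there is a $C^m$ germ $a$, $m$-flat at $y_0$, for which $\gamma\cdot a-\mathrm{id}$ is $m$-flat at all points of $K$ near $y_0$.

The proposition follows by taking for $K$ finitely many cubes whose interiors cover $C$, and replacing $a$ by $-a$.

If $y_0\notin K$, take $a=0$. This also settles $K=\emptyset$. Otherwise use the data of Lemma 5, and let $m'$ be a large integer, specified below independently of $\gamma$ and $y_0$.

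By S($K'$) and (2), we may replace $\gamma$ by a $C^{m'}$ germ preserving $F$ such that $u=\gamma-\mathrm{id}$ is $m'$-flat at $y_0$ and on $K'$ near $y_0$. Taylor's formula gives
$$|\partial^\alpha u(z)|\le o(1)\,\delta(z)^{m'-|\alpha|}\qquad(z\to y_0,\ |\alpha|\le m').\tag{3}$$
The $\ell$-jet $u_y$ of $u$ at $y$ lies in $Z_y$. If $m'\ge\ell+L$, then Lemma 5(3) applies to it for all $y\in\Sigma$ near $y_0$. Define
$$b(z)=Q\big(\rho(z),\bar u_{\rho(z)}\big)\big(z-\rho(z)\big)\quad(z\notin K'),\qquad b=0\text{ on }K'.$$

On bounded sets, the derivatives of $\rho$ and $Q$ of order $\le m+1$ are bounded by negative powers of $\delta$. Also $\delta(z)/2\le\delta(\rho(z))\le3\delta(z)/2$. The chain rule gives
$$|\partial^\beta b(z)|\le\mathrm{const}\cdot\delta(z)^{-L'}\max_{|\alpha|\le2m}|\partial^\alpha u(\rho(z))|\qquad(|\beta|\le m),\tag{4}$$
with $L'$ independent of $m'$, $\gamma$ and $y_0$. For terms in which the second argument of $Q$ is not differentiated, we have used $Q(y,0)=0$ and the mean value theorem.

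Take also $m'\ge2m+L'+2$. By (3) and (4), these derivatives are $O(\delta^2)$. So $b$ is $C^m$ near $y_0$ and $m$-flat on $K'$. If $y_0\in\Sigma$, then (4) at $z=y_0$ shows that $b$ is $m$-flat at $y_0$ in this case too.

We claim that $\mathrm{id}\cdot b$ and $\gamma$ have the same $m$-jet at every $y\in K$ near $y_0$. On $K'$ both have the jet of the identity. Let $y\in\Sigma$, let $z$ be close to $y$, and put $y'=\rho(z)$ and $p=Q(y',\bar u_{y'})$. By Lemma 5(3), the maps $z'\mapsto s(z',p(z'-y'))$ and $\gamma$ have the same $m$-jet at $y'$. Their derivatives of order $m+1$ are bounded near $y$, uniformly in $y'$. Evaluating at $z'=z$ gives
$$|s(z,b(z))-\gamma(z)|=O(|z-y'|^{m+1})=O(|z-y|^{m+1}).$$
This proves the claim.

Consequently $\gamma\cdot(-b)$ has the same $m$-jets along $K$ as $(\mathrm{id}\cdot b)\cdot(-b)=\mathrm{id}$. ∎

## 5. The global approximation theorem

Let $\varphi:U\to X$ be admissible and $K\subset U$ compact. Call $\varphi$ *$m$-good along $K$* if there are an open set $V\supset K$ and $C^m$ maps $a_\nu:V\to\mathbb R^k$, tending to $0$ in $C^m$, such that every $\varphi\cdot a_\nu$ is defined and analytic on $V$. This property passes to compact subsets of $V$ and to finite disjoint unions of compact sets.

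**Theorem 7.** *Given a model, a compact $C\subset X$ and integers $m\ge1$, $d\ge-1$, there is $r\ge m$ such that every admissible $C^r$ map $\varphi:U\to X$ is $m$-good along every compact $K\subset\varphi^{-1}(C)$ of dimension $\le d$.*

*Proof.* We use induction on $d$, for all models at once. For $d=-1$ the set $K$ is empty.

**Choice of constants.** Let $X_1$ be a relatively compact open neighbourhood of $C\times\{0\}$ in $\Omega$, and put
$$F_1(y,b)=(y,s(y,b)).$$
Embedding $X$ in a Euclidean space and choosing generators makes $(X_1,F_1)$ a model. Choose compact neighbourhoods $C_1\subset X_1$ of $C\times\{0\}$ and $C'\subset X$ of $C$. Let $c$ be the constant of §4 for $C'$.

Choose $m_1\ge2c+1$ at least as large as the integer given by induction for $(F_1,C_1,m,d-1)$. Choose $r$ at least as large as the integer given by induction for $(F,C,m_1,d-1)$. Require also that $r-c$ be at least the integer of Proposition 6 for $(F,C,m_1)$. None of these choices involves $\varphi$.

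**Step 1: near a point.** Let $x\in K$. Take $\psi$ from Lemma 3(a) and apply Proposition 6 to $\varphi\psi^{-1}$. Near $x$ we get $\varphi=\psi\cdot a$, with $a$ of class $C^{m_1}$ and $a(x)=0$.

Approximate $a$ in $C^{m_1}$ by analytic maps $a'_\nu$. By (2), the analytic map $\psi\cdot a'_\nu$ equals $\varphi\cdot\lambda(\psi,a,a'_\nu)$, and $\lambda(\psi,a,a'_\nu)\to0$. So $\varphi$ is $m_1$-good along a compact neighbourhood of $x$.

**Step 2: reduction to two sets.** By Step 1 and (T6), cover $K$ by finitely many relatively open sets $O_j$ such that $\dim\partial O_j\le d-1$ and $\varphi$ is $m_1$-good along each $\overline{O_j}$. By induction, $\varphi$ is $m_1$-good along $\bigcup\partial O_j$.

By (T6) again, this union has a relatively open neighbourhood $O$ in $K$ such that $\dim\partial O\le d-1$ and $\varphi$ is $m_1$-good along $K_0=\overline O$. Put $K_1=K\setminus O$. Each $O_j\cap K_1$ is open and closed in $K_1$. So $K_1$ is a finite disjoint union of compact sets, each contained in some $O_j$, and $\varphi$ is $m_1$-good along $K_1$.

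Thus $K=K_0\cup K_1$, and $K_{01}=K_0\cap K_1$ has dimension $\le d-1$. On small open sets $V_i\supset K_i$ with $\varphi(V_i)\subset C'$, we can write
$$\varphi=\psi_i\cdot a_i\qquad(i=0,1).$$
Here $\psi_i$ is an analytic local diffeomorphism, and $a_i$ is $C^{m_1}$ and uniformly as small as we wish.

**Step 3: two analytic structures.** Let $\mathbb B\subset\mathbb R^k$ be a small open ball about $0$. For $b\in\mathbb B$ put
$$\pi(x,b)=x,\qquad h(x,b)=s(\varphi(x),b),\qquad\kappa_i(x,b)=\big(\psi_i(x),\mu(\psi_i(x),a_i(x),b)\big).$$
If $V_i$, $a_i$ and $\mathbb B$ are small enough, $\kappa_i:V_i\times\mathbb B\to X_1$ is a $C^{m_1}$ local diffeomorphism with image in $C_1$. By Lemma 1,
$$F_1\kappa_i=(\psi_i\pi,\,h).\tag{5}$$
Let $\alpha_i$ be the analytic structure on $V_i\times\mathbb B$ pulled back by $\kappa_i$. By (5), in this structure $h$ is analytic and $\pi$ is an analytic submersion.

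**Step 4: on $((V_0\cap V_1)\times\mathbb B,\alpha_1)$, the map $\kappa_0$ is admissible for $F_1$.** Fix a point $(x_*,b_*)$. Let $\hat a_i$ be the Taylor polynomial of $a_i$ of degree $m_1$ at $x_*$, in an analytic chart. The two analytic germs $\psi_i\cdot\hat a_i$ have the same $m_1$-jet as $\varphi$, and their composites with $F$ equal $F\varphi$. By Lemma 3(b),
$$\psi_1\cdot\hat a_1=(\psi_0\cdot\hat a_0)\cdot e$$
with $e$ analytic and $e\in\mathfrak m^2$. Replace $\hat a_0$ by $\mu(\psi_0,\hat a_0,e)$, which has the same $1$-jet. Now $\psi_0\cdot\hat a_0=\psi_1\cdot\hat a_1$. Call this germ $\hat\varphi$.

Define $\hat\kappa_i$ like $\kappa_i$, with $\hat a_i$ in place of $a_i$. It is analytic for the product structure and has the same $1$-jet as $\kappa_i$ at $(x_*,b_*)$. So $\hat\kappa_0\hat\kappa_1^{-1}\kappa_1$ is $\alpha_1$-analytic and has the same $1$-jet as $\kappa_0$.

Write $\hat\kappa_1^{-1}\kappa_1(x,b)=(x,b')$. Applying $s$ to $\hat\kappa_1(x,b')=\kappa_1(x,b)$ gives $s(\hat\varphi(x),b')=h(x,b)$. Hence
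$$F_1\hat\kappa_0(x,b')=(\psi_0(x),h(x,b))=F_1\kappa_0(x,b).$$
This proves admissibility.

**Step 5: gluing.** Apply the induction hypothesis for $F_1$ to $\kappa_0$ along $K_{01}\times\{0\}$. We obtain maps $b_\nu\to0$ in $C^m$ such that $\kappa_0\cdot b_\nu$ is $\alpha_1$-analytic on a neighbourhood $W$ of that set. Here the dot refers to the model $F_1$.

Take a smooth cut-off $\chi$ with compact support in $W$, equal to $1$ on a smaller neighbourhood $W'$. For large $\nu$, the map $\kappa'_0=\kappa_0\cdot(\chi b_\nu)$, extended by $\kappa_0$, is a $C^m$ local diffeomorphism on $V_0\times\mathbb B$. It still satisfies (5). The analytic structure $\alpha'_0$ that it pulls back agrees with $\alpha_1$ on $W'$.

Shrink $V_0$, $V_1$ and $\mathbb B$, keeping $K_i\subset V_i$, so that $(V_0\cap V_1)\times\mathbb B\subset W'$. Then $\alpha'_0$ and $\alpha_1$ glue to an analytic structure on
$$Y=(V_0\cup V_1)\times\mathbb B.$$
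It is $C^m$-compatible with the product structure, and both $\pi$ and $h$ are analytic for it.

**Step 6: analytic sections.** By (T1), the zero section $V_0\cup V_1\to Y$ is a $C^m$-limit of analytic maps $\sigma_\nu$. The analytic maps $\pi\sigma_\nu$ tend to the identity in $C^m$. So, for large $\nu$, they have analytic right inverses $\iota_\nu$ on a fixed relatively compact neighbourhood $V$ of $K$, and $\iota_\nu\to\mathrm{id}$ in $C^m$.

Write $\sigma_\nu\iota_\nu(x)=(x,\tilde a_\nu(x))$. Then $\tilde a_\nu\to0$ in $C^m$, and $\varphi\cdot\tilde a_\nu=h\sigma_\nu\iota_\nu$ is analytic on $V$. ∎

**Corollary 8.** *Given an analytic map $F:X\to\mathbb R^q$, a compact $C\subset X$ and $m\ge1$, there is $r$ with the following property. Let $\varphi:U\to X$ be admissible and $C^r$, and let $K\subset\varphi^{-1}(C)$ be compact. Then $\varphi$ is a $C^m$-limit of admissible $C^m$ maps $\varphi_\nu$ that satisfy $F\varphi_\nu=F\varphi$, are analytic near $K$, and equal $\varphi$ outside a fixed compact set.*

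*Proof.* Choose a model on a neighbourhood of $C$ and apply Theorem 7 with $d=\dim X$. Put $\varphi_\nu=\varphi\cdot(\chi a_\nu)$, where $\chi$ is a compactly supported cut-off equal to $1$ near $K$. If $\psi$ witnesses admissibility of $\varphi$ at $x$, and $b$ is the degree one Taylor polynomial of $\chi a_\nu$ at $x$, then $\psi\cdot b$ witnesses admissibility of $\varphi_\nu$. ∎

## 6. Right equivalence

Embedding $N$, we assume $N=\mathbb R^q$ in this section.

### Proof of Theorem C for compact $M$

Choose a model with $X=M'$ and $F=g$. A $C^\infty$ right equivalence $\varphi$ is admissible by (T2). For each $m$, Theorem 7 with $K=M$ gives analytic maps $\psi_\nu\to\varphi$ in $C^m$ with $g\psi_\nu=f$. They are diffeomorphisms for large $\nu$. ∎

### Proof of Theorem D

We show that every $C^r$ right equivalence $\varphi$ is admissible when $r$ is large. We may treat the finitely many pairs of components separately. By the Artin–Mazur theorem [BCR, Theorem 8.4.4], we may assume that $M,M'$ are open in nonsingular real algebraic sets $V,V'$ and that $f,g$ are polynomial.

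Consider the fixed polynomial system
$$\chi\in V,\qquad\psi\in V',\qquad g(\psi)=f(\chi)$$
for unknown series $\chi,\psi$ in $\dim M$ variables. Take $r\ge\beta$, with $\beta$ from (T3).

Let $\chi_0$ be an analytic parametrization of $M$ at a point $x$. The Taylor polynomials of $(\chi_0,\varphi\chi_0)$ solve the system modulo $\mathfrak m^\beta$. So there is a convergent solution $(\chi,\psi)$ with the same $1$-jet. The germ $\psi\chi^{-1}$ witnesses admissibility at $x$.

Increase $r$ as required by Theorem 7. Then $\varphi$ is a $C^m$-limit of analytic right equivalences, and these are limits of Nash ones by [CRS]. ∎

### Proof of Theorem C in general

**Lemma 9.** *Let $Y$ be an analytic manifold, $f:Y\to\mathbb R^q$ an analytic map, and $t,\omega$ two $C^1$ functions. Suppose that near every point there is an analytic vector field $v$ with $vf=0$ and $|v\omega|<vt$. Then there is such a field on all of $Y$.*

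*Proof.* Embed $Y$ as a closed submanifold of a Euclidean space, with coordinates $z$, and write $z^2=\sum z_j^2$. Choose a conjugation-invariant Stein complexification $Y^{\mathbb C}$ to which $f$ and $z$ extend. Exhaust it by compact sets $L_i$.

By Cartan's Theorem A and averaging with the conjugate, the value at a point of any given local field is attained by a holomorphic field on $Y^{\mathbb C}$ that is real on $Y$ and annihilates $f$. So there are such fields $v_i$, points $p_i$ with no accumulation point, and radii $r_i\le1$ ($i\ge1$), such that the balls $B(p_i,r_i)$ cover $Y$ and $|v_i\omega|<v_it$ on $Y\cap B(p_i,3r_i)$.

Multiplying $v_i$ by $\exp(-G_i(z^2))$, for a sufficiently fast-growing real entire function $G_i$, we may assume $|v_it|+|v_i\omega|\le1$ on $Y$. Put
$$e_i=\exp\big(n_i(4r_i^2-(z-p_i)^2)\big).$$
For $n_i$ large:

- $e_i(v_it-|v_i\omega|)\ge2$ on $Y\cap B(p_i,r_i)$;
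- $e_i\le2^{-i}$ on $Y\setminus B(p_i,3r_i)$;
- $|e_iv_i|\le2^{-i}$ on $L_i\cap\{\operatorname{Re}(z-p_i)^2\ge5\}$, in a fixed Hermitian metric.

Every compact subset of $Y^{\mathbb C}$ lies in the last set for all but finitely many $i$. So $v=\sum e_iv_i$ is holomorphic. It annihilates $f$, and $vt-|v\omega|\ge2-\sum2^{-i}>0$ on $Y$. ∎

Now let $g\varphi=f$ with $\varphi$ a $C^\infty$ diffeomorphism. We construct an analytic structure on $M\times\mathbb R$ that joins the structures of $M$ and $M'$.

Choose a proper smooth function $\omega:M\to[0,\infty)$. For $j\ge0$ put
$$A_j=\omega^{-1}[2j,2j+1],\qquad B_j=\omega^{-1}[2j+1,2j+2],$$
and let $A=\bigcup A_j$, $B=\bigcup B_j$. On $X=M\times\mathbb R$ put $F(x,t)=(f(x),t)$. The closed sets
$$S=\{t\le0\}\cup\{t\ge1\}\cup(A\times\mathbb R),\qquad S'=B\times[0,1]$$
cover $X$. Their intersection is the locally finite disjoint union of the compact sets $K_j=S\cap(B_j\times[0,1])$. Let $r_j$ be the integer of Corollary 8 for $F$, $C=K_j$ and $m=1$.

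Apply Corollary 8 for $g$ to $\varphi$, on disjoint small neighbourhoods of the $A_j$. Since $\varphi$ is $C^\infty$, we may prescribe any finite order on each of them. We obtain an admissible diffeomorphism $\varphi_1$ with $g\varphi_1=f$ that is analytic on an open set $A^+\supset A$ and is $C^{r_j}$ near $B_j$.

Define an analytic structure $\alpha$ on the neighbourhood $\{t\ne\frac12\}\cup(A^+\times\mathbb R)$ of $S$. It is the product structure on $\{t<\frac12\}\cup(A^+\times\mathbb R)$, and the pullback under $\varphi_1\times\mathrm{id}$ on $\{t>\frac12\}$. The identity map from this analytic manifold to $X$ is admissible for $F$ and is $C^{r_j}$ near $K_j$.

Apply Corollary 8 to this map on disjoint small neighbourhoods of the $K_j$, and extend by the identity. We obtain a $C^1$ diffeomorphism $\theta$ of $M\times\mathbb R$ with $F\theta=F$, which near $S\cap S'$ is analytic from $\alpha$ to the product structure. Taking $\theta$ close enough to the identity on each piece gives $|(\theta^*\partial_t)\omega|<1$.

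The structure $\alpha$ near $S$ and the pullback under $\theta$ of the product structure near $S'$ agree near $S\cap S'$. After shrinking the two neighbourhoods, they glue to an analytic manifold $Y$ on which $F$ is analytic. Its slice $t=0$ is $M$, and its slice $t=1$ is analytically identified with $M'$ by $\varphi_1$.

The fields $\partial_t$ near $S$ and $\theta^*\partial_t$ near $S'$ satisfy the hypothesis of Lemma 9. Normalizing the resulting field gives an analytic $v$ on $Y$ with $vf=0$, $vt=1$ and $|v\omega|<1$. It is complete because $\omega$ is proper. Its time-one map is an analytic diffeomorphism $\psi:M\to M'$ with $g\psi=f$. ∎

## 7. Right-left equivalence

**Lemma 10.** *Let $f:M\to N$ be a Nash map of compact Nash manifolds.*

(a) *Some $\delta\in\mathfrak d_f$ has nowhere dense zero set.*

(b) *A smooth map $\tau$ has the form (1) if it is analytic near $D_f$, or if $\dim N=1$.*

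*Proof.* (a) We may treat the components of $N$ separately and take a product over the components of $M$. So assume both are connected. By Artin–Mazur, $f$ is the restriction of a polynomial map $V\to W$ of irreducible nonsingular real algebraic sets, in which $M$ and $N$ are open.

Complexify, and restrict to smooth points lying over smooth points. By the algebraic Sard theorem, the critical values lie in the zero set of a real polynomial $\delta_0$ that is not identically zero on $W$. By the Nullstellensatz, $\delta_0^e\circ f$ annihilates the cokernel of $df$ for some $e$.

Thus $(\delta_0^e\zeta)\circ f$ lies locally in the image of $df$, for every analytic field $\zeta$. By Cartan's Theorem B it does so globally. Hence $\delta=\delta_0^e\in\mathfrak d_f$. Its zero set is nowhere dense, since nonempty open subsets of $N$ are Zariski dense in $W$.

(b) If $\tau$ is analytic near $D_f$, its components define sections of $\mathcal O_N/\mathfrak d_f\mathcal O_N$. Cartan's Theorem B lifts them to an analytic map $\tau^0$, and a partition of unity gives (1).

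If $\dim N=1$, the function $\delta$ in (a) has finitely many zeros, each of finite order. Choose a polynomial map $\tau^0$ with the same jets as $\tau$ to those orders. Then $(\tau-\tau^0)/\delta$ is smooth. ∎

### Proof of Theorem A

Write $\tau$ as in (1). Choose analytic maps $w'_i$ close to $w_i$ in $C^\infty$, and let $\varrho$ be an analytic tubular retraction onto $N'$. For $0\le t\le1$ put
$$\tau_t=\varrho\Big(\tau+t\sum_i\delta_i(w'_i-w_i)\Big).$$
These are diffeomorphisms close to $\tau_0=\tau$, and $\tau_1=\varrho(\tau^0+\sum\delta_iw'_i)$ is analytic.

We lift this path by the Thom–Mather homotopy method. Let $\zeta_j$ be finitely many analytic vector fields spanning $TN$. Then
$$(d\tau_t)^{-1}\partial_t\tau_t=\sum_{i,j}e_{ijt}\,\delta_i\zeta_j,$$
where the functions $e_{ijt}$ are smooth on $N\times[0,1]$ and tend to $0$ in $C^\infty$ as $w'_i\to w_i$.

By the definition of $\mathfrak d_f$, there are fixed vector fields $v_{ij}$ on $M$ with $df(v_{ij})=(\delta_i\zeta_j)\circ f$. Let $\chi_t$ be the flow of $-\sum(e_{ijt}\circ f)v_{ij}$. Then $\partial_t(\tau_tf\chi_t)=0$, so
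$$g\circ(\varphi\chi_1^{-1})=\tau_1f.$$

Thus $\varphi\chi_1^{-1}$ is a $C^\infty$ right equivalence, close to $\varphi$, between the analytic maps $\tau_1f$ and $g$. By Theorem C it is approximated by an analytic right equivalence $\psi$. The analytic equivalence $(\psi,\tau_1)$ from $f$ to $g$ is then as close to $(\varphi,\tau)$ as we wish. By [FQS, Theorem 2.2] it is a limit of Nash equivalences. ∎

### Proof of Corollary B

For compact targets, combine Theorem A with Lemma 10(b).

Suppose the target is $\mathbb R$. Replacing $g$ by $-g$ if necessary, assume $\tau$ is increasing. Change $\tau$ outside a compact interval containing $f(M)$ so that it is the identity near infinity. It then extends to the Nash circle $\mathbb R\cup\{\infty\}$.

Add to both sources an extra copy of $M$, mapped to $\infty$, and extend $\varphi$ by the identity on it. The compact case gives a nearby Nash equivalence. It preserves the extra copy, so its target diffeomorphism fixes $\infty$. It therefore restricts to a Nash equivalence of the original maps. ∎
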